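# Vogan duality for arbitrary twists and for disconnected real groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Vogan proved a duality of twisted Hecke modules for an involution, at integral infinitesimal character, under a restriction on the real form. We remove all three hypotheses and allow a simultaneous twist by a character. We then prove the inversion formula for the twisted Kazhdan–Lusztig–Vogan polynomials. As a consequence, Vogan's character-multiplicity duality holds for $G\rtimes A$, where $A$ is any finite group of pinned automorphisms.

## 1. Introduction

Vogan duality ([V82]; [ABV, Theorem 1.24]) concerns the matrix of multiplicities of irreducible modules in standard modules for the real forms of $G$. It says that this matrix is, up to signs, the inverse transpose of the corresponding matrix for the dual group. The best twisted results known to me are the following.

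- Lusztig and Vogan [LV] construct the twisted Hecke module and polynomials for an involution. They remark that higher orders need no new ideas but significantly complicate the computations. Adams [Ad] gives an explicit algorithm for involutions.
- Adams and Vogan determine the signs in this module and prove a duality of Hecke modules [AV, §11]. They assume that:
  - (a) the automorphism is an involution;
  - (b) the infinitesimal character is integral;
  - (c) the real form has an invariant infinitesimal cocharacter, which fails for $SU(3,1)$ [AV, §4].
- The twisted multiplicity duality, including nonintegral infinitesimal character, is proved for an outer involution of $GL_N(\mathbb R)$ in [AAM] and of $GL_N(\mathbb C)$ in [AM].
- For general $G\rtimes A$, Kaletha and Mezo [KM] prove the refined local Langlands correspondence for discrete parameters. A $p$-adic analogue of the twisted duality is a hypothesis in [C+].

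**What is new.** For every connected reductive $G$ we prove Hecke duality (Theorem C) and the inversion formula (Theorem A), without (a), (b) or (c). Triality is included. So is the half-integral $SL(3,\mathbb R)$ case, whose calculation is omitted in [AV, §10]. Theorem B extends Vogan duality to $G\rtimes A$ with $A$ not necessarily abelian.

We treat regular infinitesimal characters only. We do not compare our normalization with the Whittaker normalization of [AAM] and [KM].

The strategy of proving Hecke duality first and then comparing bar involutions comes from [KL] and [V82]. Our coordinates are those of [AV], shifted, and the table in §4.4 is modelled on the point counts of [LV]. The main tool is the kernel (2), which encodes all the signs at once. It is analogous to the pairing for complexes of tori in [KS, Appendix A].

## 2. Statements

### 2.1. The two spaces

Let $G\supset B=HU$ be a pinned connected complex reductive group. Write $X=X_*(H)$ and $Y=X^*(H)$. Let $W$ be the Weyl group, $n_w$ the Tits representatives, and $e(s)=\exp(2\pi is)$. Automorphisms of $X$ act on $Y$ contragrediently. Fix a pinned automorphism $\xi_0$ with $\xi_0^2=1$. The dual group $\check G$ carries the pinned automorphism $\check\xi_0=-w_0\xi_0$.

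Fix a coset $C\in X_{\mathbb Q}/X$ on which all roots take integer values, and any coset $D\in Y_{\mathbb C}/Y$. Put
$$\mathcal I=\{\xi\in G\xi_0:\xi^2=e(C+\rho^\vee)\},\qquad \check{\mathcal I}=\{\check\xi\in\check G\check\xi_0:\check\xi^2=e(D+\rho)\}.$$
A root $\alpha$ is *integral* if $\langle D,\alpha^\vee\rangle\subset\mathbb Z$. Let $\Delta_D$ be the simple system of the positive integral roots. Let $\check G_D$ be the connected centralizer of $e(D+\rho)$, and put $\check B_D=\check B\cap\check G_D$.

The universal cover $\tilde B=\mathfrak h\ltimes U$ acts on $\mathcal I$ by conjugation. For $s\in\mathfrak h$, write $[s]$ for the corresponding lift of $e(s)$. A *sheaf on $\mathcal I$* means a $\tilde B$-equivariant constructible complex on which $[p]$ acts by $e(\langle D,p\rangle)$ for $p\in X$. Sheaves on $\check{\mathcal I}$ are defined in the same way, using $\check B_D$ and $C$.

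By localization [BB], perverse sheaves on $\mathcal I$ are Harish-Chandra modules for the strong real forms in $\mathcal I$, at a regular infinitesimal character in the translation family given by $D$. The stack $\check{\mathcal I}/\check B_D$ is the geometric parameter space of [ABV].

An *involution* will mean an element $\theta=w\xi_0$ with $\theta^2=1$ on $X$. Put
$$\xi_\theta=e(\rho^\vee/2)n_w\xi_0,\qquad \xi(\theta,v)=e(v/2)\xi_\theta\quad(v\in C^\theta).$$
By [AV, §3], the $B$-orbits on $\mathcal I$ are indexed by $\theta$ and by $v$ modulo $(1+\theta)X$. For $u\in X$, the element $[u/2]$ carries $\xi(\theta,v)$ to $\xi(\theta,v+(1+\theta)u)$. The elements with $u\in X^{-\theta}$ represent the components of the stabilizer.

Thus local systems on the orbits over $\theta$ are $X$-equivariant vector bundles on $C^\theta$ on which $(1-\theta)p$ acts by $e(\langle D,p\rangle)$. For $\nu\in D^{-\theta}$, let $L_\nu$ be the trivial line bundle on which $u$ acts by $e(\frac12\langle\nu,u\rangle)$. The irreducible local systems are indexed by the *parameters*
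$$\delta=(\theta,v,\nu),\qquad v\in C^\theta/(1+\theta)X,\quad \nu\in D^{-\theta}/(1-\theta)Y,$$
where $\mathcal L_\delta$ is the restriction of $L_\nu$ to the orbit of $v$. The same description applies to $\check{\mathcal I}$, and $(-\theta,\nu,v)$ defines $\check{\mathcal L}_\delta$. We say that this local system also lies over $\theta$.

Local systems are extended by zero. Their intermediate extensions $IC_\delta$ and $\check{IC}_\delta$ are normalized to restrict to the local system in degree $0$.

Let $\ell(\theta)$ be the rank of $\theta$ in the Bruhat order on twisted involutions. It is the dimension of an orbit over $\theta$, minus that of a closed orbit in the same $G$-class. Define $\check\ell(\theta)$ in the same way on $\check{\mathcal I}$.

### 2.2. Twists and trace functions

A *twist* is a triple $\sigma=(a,\mu,\check\mu)$. Here $a$ is a pinned automorphism of finite order commuting with $\xi_0$, the element $\mu\in X_{\mathbb Q}$ is integral on roots, and $\check\mu\in Y_{\mathbb Q}$ is integral on coroots. We require
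$$(1-a)C\equiv(1+\xi_0)\mu \pmod X,\qquad (1-a^{-1})D\equiv(1-\xi_0)\check\mu\pmod Y.$$
The twist acts on $\mathcal I$ by $\sigma(\xi)=a(\xi)e(\mu)$.

Let $\tilde G$ be the universal cover of $G$. A *$\sigma$-structure* on $\mathcal F$ is an isomorphism $\varphi$ between the pullbacks of $\mathcal F$ and $\sigma^*\mathcal F$ to the preimage of $\mathcal I$ in $\tilde G\xi_0$. It must intertwine $b\in\tilde B$ with $a(b)$, and satisfy $\varphi_{\tilde\xi e(p)}=e(\langle\check\mu,p\rangle)\varphi_{\tilde\xi}$ for $p\in X$. On $\check{\mathcal I}$ we always use the transposed twist $(a^{-1},\check\mu,\mu)$.

Every automorphism of finite outer order of every real form arises in this way. Indeed, if $\operatorname{Int}(g)a$ commutes with $\operatorname{Int}\xi$, then $ga(\xi)g^{-1}=\xi c^{-1}$ with $c$ central. After multiplying $g$ by a central element, $c=e(\mu)$ has finite order. The entry $\check\mu$ allows tensoring with a one-dimensional module.

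For $\theta$ commuting with $a$, define the sets of *points*
$$\mathcal X_\theta=\{(v,u)\in C^\theta\times(\mu+X):(1-a)v=(1+\theta)u\},$$
$$\mathcal Y_\theta=\{(\nu,\omega)\in D^{-\theta}\times(\check\mu+Y):(1-a^{-1})\nu=(1-\theta)\omega\}.$$
Lift $\xi(\theta,v)$ to $\tilde G\xi_0$ by its defining formula. For $x=(v,u)\in\mathcal X_\theta$, the operator $[u/2]\circ\varphi$ acts on the stalk at this element. We identify $x$ with the pair $(\xi(\theta,v),[u/2]a)$.

For rational $D$ we use mixed Hodge modules [Sa] with coefficients extended to $\mathbb C$. Then $\tilde B$ can be replaced by a finite cover of $B$, and $\mathcal L_\delta$ has weight $0$. The *trace function* is
$$\chi(\mathcal F)(x)=\sum_{i,j}(-1)^i\operatorname{tr}\big([u/2]\varphi,\ \operatorname{Gr}^W_j\mathcal H^i\mathcal F_{\xi(\theta,v)}\big)\,t^j .$$
For arbitrary $D$ it is defined at $t=1$.

The trace is unchanged if the pair is conjugated by $\tilde B$, or if $[u/2]$ is multiplied by an element of the connected stabilizer. Put
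$$\partial_\theta(p,p')=\big((1+\theta)p,\ (1-a)p+(1-\theta)p'\big).$$
Conjugating by $[p/2]$, and using $(1-\theta)p'/2\in p'+\mathfrak h^\theta$, shows that every trace function satisfies
$$f(x+\partial_\theta(p,p'))=e(\langle\check\mu,p\rangle+\langle D,p'\rangle)f(x)\qquad(p,p'\in X).\tag{1}$$

For $x=(v,u)\in\mathcal X_\theta$ and $y=(\nu,\omega)\in\mathcal Y_\theta$, define the *kernel*
$$k(x,y)=e\big(\tfrac12\langle\nu,u\rangle+\tfrac12\langle\omega,v\rangle\big).\tag{2}$$
It is symmetric in the two sides. The linear equations for $y$ give, for all $p,p'\in\mathfrak h$,
$$k(x+\partial_\theta(p,p'),y)=e(\langle\omega,p\rangle+\langle\nu,p'\rangle)\,k(x,y).\tag{3}$$

Call $\delta=(\theta,v,\nu)$ *fixed* if $\theta$ commutes with $a$, and $v$ and $\nu$ extend to points of $\mathcal X_\theta$ and $\mathcal Y_\theta$.

**Lemma 1.** Each of $\mathcal L_\delta$ and $\check{\mathcal L}_\delta$ admits a $\sigma$-structure exactly when $\delta$ is fixed. The structures can then be chosen so that their trace functions satisfy
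$$f_\delta(x)\check f_\delta(y)=k(x,y)\tag{4}$$
for all points $x,y$ on the two orbits of $\delta$.

*Proof.* The orbit of $v$ is $\sigma$-stable exactly when $v$ extends to a point. The character of the stabilizer is then invariant exactly when
$$e(\tfrac12\langle\nu,(1-a)p\rangle)=e(\langle\check\mu,p\rangle)\qquad(p\in X^{-\theta}).$$
This says that $(1-a^{-1})\nu-(1-\theta)\check\mu\in(1-\theta)Y$, that is, $\nu$ extends to a point. The dual side is symmetric.

Two points on one orbit differ by a move as in (1) and a translation of $u$ by $X^{-\theta}$. Both sides of (4) transform alike under these operations and their duals. So it suffices to impose (4) at one pair $(x,y)$. ∎

Fix such structures. For fixed parameters, define the twisted polynomials by
$$\chi(IC_\delta)=\sum_\gamma P_{\gamma\delta}f_\gamma,\qquad \chi(\check{IC}_\delta)=\sum_\gamma\check P_{\gamma\delta}\check f_\gamma .$$
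In the setting of [LV] these are the polynomials defined there, with $u=t^2$. Let $\ell_a(\theta)$ be the rank of $\theta$ as a twisted involution of the Coxeter group $W^a$. For $\delta$ over $\theta$, put
$$s(\delta)=(-1)^{\ell_a(\theta)}\,t^{-\ell(\theta)-\check\ell(\theta)}.$$

**Theorem A.** For every twist $\sigma$, every rational $D$, and all fixed $\gamma,\delta$,
$$\sum_{\epsilon\ \mathrm{fixed}}s(\epsilon)\,P_{\gamma\epsilon}\,\check P_{\delta\epsilon}=\begin{cases}s(\gamma)&\gamma=\delta,\\0&\gamma\ne\delta.\end{cases}$$
At $t=1$ the identity holds for every complex $D$.

Now let a finite group $A$ act by pinned automorphisms that commute with $\xi_0$ and fix $C$ and $D$. When we localize at an $A$-fixed weight, the $A$-equivariant perverse sheaves on $\mathcal I$ are Harish-Chandra modules for the pairs $(\mathfrak g,Z_{G\rtimes A}(\xi))$.

The simple and standard objects are indexed by the irreducible $A$-equivariant local systems $V$ on $B\rtimes A$-orbits. Let $m(V',V)$ be the multiplicity of the simple object of $V'$ in the standard object of $V$. Define $\check m$ likewise on $\check{\mathcal I}$.

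**Theorem B.** For every such $A$ and every complex $D$, there is an explicit bijection $V\mapsto V^*$ between the irreducible $A$-equivariant local systems on the two sides such that
$$\sum_{V'}(-1)^{\check\ell(V')-\check\ell(V_2)}\,m(V',V_1)\,\check m(V'^*,V_2^*)=\begin{cases}1&V_1\cong V_2,\\0&\text{otherwise.}\end{cases}$$

Until §6, $D$ is rational.

## 3. Hecke operators

Let $M_\theta$ be the $\mathbb C(t)$-span of the $f_\delta$ over $\theta$. Let $M$ be the sum of these spaces over all $\theta$ and all cosets in $W^aD$. Put
$$\mathsf b_\delta=t^{-\ell(\theta)}f_\delta,\qquad \mathsf c_\delta=t^{-\ell(\theta)}\chi(IC_\delta).$$
The weight filtration of a standard object gives
$$\mathsf b_\delta\in\mathsf c_\delta+\sum_{\gamma<\delta}t^{-1}\mathbb C[t^{-1}]\,\mathsf c_\gamma,\tag{5}$$
where $<$ is the order generated by the untwisted composition factors. The *bar involution* is the $\mathbb C$-linear map that inverts $t$ and fixes every $\mathsf c_\delta$. Define the same objects on the dual side, and put
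$$\mathbf k=\sum_{\delta\ \mathrm{fixed}}(-1)^{\ell_a(\theta)}\,\mathsf b_\delta\otimes\check{\mathsf b}_\delta\in M\otimes\check M .$$
By (4), this is the function $(-1)^{\ell_a}t^{-\ell-\check\ell}k$ on each $\mathcal X_\theta\times\mathcal Y_\theta$. It vanishes on pairs lying over different involutions.

We use three standard facts about the weighted alternating trace of a finite-order automorphism $g$ on compactly supported cohomology.

- **(T1)** It is additive over strata, and strata moved by $g$ contribute zero.
- **(T2)** If $g$ permutes $m$ tensor factors cyclically, the trace is that of $g^m$ on one factor, with $t$ replaced by $t^m$.
- **(T3)** At $t=1$ it equals the trace on the cohomology of the fixed locus.

Let $\kappa=\{\alpha_i\}$ be an $a$-orbit of simple roots, with $\alpha_{i+1}=a\alpha_i$. It generates a simply connected semisimple subgroup $L\subset\tilde G$, of type $A_1^{|\kappa|}$ or $A_2^m$. In the second case the highest roots are $\beta_i=\alpha_i+\alpha_{i+m}$.

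Let $w_\kappa$ be the longest element of the Weyl group of $L$, let $N$ be its length, and put $n=n_{w_\kappa}$. Let $U_L$ be the standard maximal unipotent subgroup of $L$. Let $h$ and $\check h$ be the half-sums of the positive coroots and roots of $L$. There are three cases, each with a parameter $r$.

- $\kappa$ is *integral*: all roots of $L$ are integral. Put $r=t^N$.
- $\kappa$ is *generic*: no root of $L$ is integral. Put $r=1$.
- $\kappa$ is *exceptional*: $L$ has type $A_2^m$ and $\langle D,\alpha_i^\vee\rangle\subset\frac12+\mathbb Z$. Put $r=t^m$.

The intertwining functor $I$ has stalks
$$(I\mathcal F)_\xi=R\Gamma_c\big(U_L,\ b\mapsto\mathcal F_{nb\xi b^{-1}n^{-1}}\big).$$
It changes $D$ to $w_\kappa D$, and it transports $\sigma$-structures because $a(n)=n$. Put $\mathsf T_\kappa=t^{-N}I$ on $M$. Since $n^2=e(h)$ and $ah=h$, using $n^{-1}$ in place of $n$ gives the same operator.

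We recall the standard properties of $I$ (see [BB], [DV]). It is a derived equivalence, whose inverse is the Verdier conjugate of the functor defined by $n^{-1}$. For generic $\kappa$, its $!$ and $*$ versions agree. In that case $I[N]$ is exact, preserves purity, and sends standard objects over $\theta$ to standard objects over $w_\kappa\theta w_\kappa$. So $\mathsf T_\kappa$ then has a monomial matrix in the basis $\mathsf b_\delta$, independent of $t$.

**Lemma 2.** We have $\overline{\mathsf T_\kappa f}=\mathsf T_\kappa^{-1}\bar f$ and $(\mathsf T_\kappa-r)(\mathsf T_\kappa+r^{-1})=0$.

*Proof.* Some power of $\sigma$ acts trivially, so we may take all $\sigma$-structures to have finite order. Verdier duality followed by complex conjugation of coefficients preserves traces on multiplicity spaces and negates weights. It therefore induces the bar involution, up to a power of $t$ that is constant on each $G$-class. This proves the first claim, and also the second when $\kappa$ is generic.

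For integral $\kappa$, let $\pi$ be the projection from $\mathcal I/B$ to the quotient by the parabolic subgroup of $\kappa$. Put $S_\kappa=\pi^*\pi_*$. By (T1), $S_\kappa=1+I$ and $S_\kappa^2=(1+t^{2N})S_\kappa$.

For exceptional $\kappa$, (T2) reduces us to $m=1$. Put $q=t^2$. The Bruhat decomposition and (T1) give $I^2=q^3+cI$. Here $c$ is the trace on the cohomology of
$$\{b\in U_L:nbn\in BnB\}=\{x_1x_2=z_1+z_2,\ z_1z_2\neq0\}$$
with coefficients in the sign local system of $\sqrt{z_1z_2}$. The $x_i$ are the simple root coordinates and the $z_i$ are the corner minors. The automorphism $a$ exchanges the indices. It acts trivially on the stalks at fixed points, because its fixed subgroup in the torus of $SL_3$ is connected.

The part $x_1x_2\ne0$ is $\mathbb G_m^2\times\{\lambda\ne0,1\}$, where $z_1=\lambda x_1x_2$, with local system $\sqrt{\lambda(1-\lambda)}$. The first factor has trace $q^2-1$. The second has one-dimensional cohomology of weight $0$, and trace $1$ by (T3).

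On the part $x_1x_2=0$ the double cover splits and $a$ exchanges its sheets, so this part contributes $-(q-1)$. Hence $c=q^2-q$, which is the required relation. ∎

On the dual side, for generic $\kappa$, let $\check{\mathsf T}_\kappa$ be pullback under conjugation by $\check n$. This conjugation carries $\check B_D$ to $\check B_{w_\kappa D}$. Otherwise put $\check{\mathsf T}_\kappa=r^{-1}(\check S-1)$. Here $\check S=\pi^*\pi_*$ belongs to the parabolic subgroup of $\check G_D$ with simple roots $\alpha_i^\vee$ in the integral case, or $\beta_i^\vee$ in the exceptional case. Lemma 2 holds for these operators by the first two paragraphs of its proof.

**Theorem C.** For every twist and every $\kappa$,
$$(\mathsf T_\kappa\otimes\check{\mathsf T}_\kappa)\,\mathbf k=-\mathbf k .$$

By Lemma 2, an equivalent form is
$$(\mathsf T_\kappa\otimes1+1\otimes\check{\mathsf T}_\kappa)\,\mathbf k=(r-r^{-1})\,\mathbf k.\tag{6}$$

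## 4. Proof of Theorem C

We drop the subscript $\kappa$ from the operators. The involutions commuting with $a$ fall into pairs: a *lower* one $\theta$, with $\theta\kappa>0$, and an *upper* one $\theta'$. We have $\theta'=w_\kappa\theta w_\kappa$ if $\theta\kappa\ne\kappa$, and $\theta'=w_\kappa\theta$ if $\theta\kappa=\kappa$. In both cases $\ell_a(\theta')=\ell_a(\theta)+1$.

By (T1) we may treat each pair separately. On the dual side, the orbits over $\theta'$ are the lower ones.

### 4.1. The case $\theta\kappa\neq\kappa$

Conjugation by $e(\rho^\vee/2)$ inverts each simple Tits generator. Since lengths add, it follows that $\xi_{\theta'}=n^{-1}\xi_\theta n$.

Let $f\in M_\theta$. At an upper point, the integral defining $If$ is supported at $b=1$. At a lower point it is empty. Hence $If\in M_{\theta'}$, and
$$(If)(v,u)=f(w_\kappa v,w_\kappa u).$$
The same formula holds on the dual side, with $\theta$ and $\theta'$ exchanged. In the exceptional case this is because $\check n\in\check G_D$ represents $\prod s_{\beta_i}$.

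The kernel is $w_\kappa$-invariant. So this part of $\mathbf k$ has the form $(1\otimes\check{\mathsf T}-\mathsf T\otimes1)\mathbf u$, for some $\mathbf u\in M_\theta\otimes\check M_{\theta'}$. The two quadratic relations give
$$(\mathsf T\otimes\check{\mathsf T}+1)(1\otimes\check{\mathsf T}-\mathsf T\otimes1)=0,$$
which proves the theorem for this pair.

From now on assume $\theta\kappa=\kappa$. Then $\theta$ acts on $\kappa$ either trivially or as $a^{|\kappa|/2}$. Writing $\theta=w\xi_0$, the element $n_w\xi_0$ preserves the pinning of $L$ [AV, Appendix]. So $\xi_\theta$ negates
$$E=\sum_{\alpha\in\kappa}(X_\alpha-X_{-\alpha}).$$
We have $n=\exp(\pi E/2)$ in type $A_1$, and $n=\exp(\pi E/\sqrt2)$ in type $A_2$. This gives an $a$-fixed square root $n^{1/2}\in L$, and
$$\xi_{\theta'}=n^{-1}\xi_\theta=n^{-1/2}\xi_\theta n^{1/2},\qquad n\xi_\eta n^{-1}=e(h)\xi_\eta\quad(\eta=\theta,\theta').\tag{7}$$

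### 4.2. Generic $\kappa$

It suffices to work at $t=1$. By (7), conjugation by $n$ sends $x=(v,u)$ to
$$x^n=(w_\kappa v+2h,\,w_\kappa u)\ \text{ over }\theta,\qquad x^n=(w_\kappa v,\,w_\kappa u)\ \text{ over }\theta'.$$
In the second case the factor $e(h)$ has been removed by conjugating by $[-h/2]$. Dually, $(\check{\mathsf T}f)(y)=f(y^{\check n})$. From (2),
$$\frac{k(x^n,y^{\check n})}{k(x,y)}=\begin{cases}e(\langle\omega,h\rangle)&\text{over }\theta,\\ e(\langle\check h,u\rangle)&\text{over }\theta'.\end{cases}\tag{8}$$
Both ratios are signs.

*Lower points.* Suppose $M_\theta\ne0$. Roots fixed by $\theta$ are integral, so $L$ has type $A_1^{2m}$ and $\theta=a^m$ on $\kappa$.

Multiply $g=[u/2]a$ by $[sh]$, with $s\in\mathbb Q$ general. This does not change the trace, and now $g$ fixes only $1\in U_L$. By (T3), $(If)(x)=f(x^n)$.

Pair the equation $(1-a^{-1})\nu=(1-\theta)\omega$ with $\alpha_1^\vee+\dots+\alpha_m^\vee$. The result is
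$$e(\langle\omega,h\rangle)=e(\langle\nu,\alpha_1^\vee\rangle)\neq1.$$
So the sign in (8) is $-1$, as required.

*Upper points.* We claim that, at $t=1$,
$$(If)(x)=-e(\langle\check h,u\rangle)\,f(x^n)\qquad(f\in M_{\theta'},\ x\in\mathcal X_{\theta'}).\tag{9}$$
Together with (8), this finishes the generic case. The proof of (9) does not use genericity.

In type $A_1$, the element $g^{|\kappa|}$ acts on each simple root space by $e(\langle\check h,u\rangle)$. If this sign is $-1$, then $U_L^g$ is a point and (9) follows from (T3). Otherwise $U_L^g$ is a line.

In type $A_2$ we have $e(\langle\check h,u\rangle)=1$. The element $g^{2m}$ acts on the simple root spaces by a sign, and $g^m$ acts on the highest root spaces by the opposite sign. So $U_L^g$ is again a line.

When $U_L^g$ is a line, the $g$-fixed flags of $L$ form a $\mathbb P^1$, on which $\xi$ acts as a nontrivial involution. The support of $f$ meets $U_L^g$ in the complement of the base flag and the two $\xi$-fixed flags. This set is connected and has Euler characteristic $-1$, and the trace on it is constantly $f(x^n)$. This proves (9).

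### 4.3. A normal form

Let $Q\subset\Lambda$ be the coroot and coweight lattices of $L$, and let $\check Q\subset\check\Lambda$ be its root and weight lattices. Let $\alpha\in\kappa$ and $\eta\in\{\theta,\theta'\}$. Every point over $\eta$ can be written as
$$x=x^0+x^1+\partial_\eta(p,p'),\qquad p,p'\in\Lambda,\tag{10}$$
where $x^0=(v^0,u^0)$ is annihilated by $\kappa$, and $x^1$ is as follows.

- If $\eta=1$ on $\Lambda$, the numbers $\langle\alpha_i,v\rangle$ all have the same parity. We can take $x^1=(0,0)$ or $(h,0)$.
- If $\eta=-1$ on $\Lambda$, the group $\Lambda/(2\Lambda+(1-a)\Lambda)$ has order two. We can take $x^1=(0,0)$, or else $(0,\alpha^\vee/2)$ in type $A_1$ and $(0,\alpha^\vee)$ in type $A_2$.
- Otherwise $\Lambda$ is free over the group ring of $\langle\eta\rangle$, and we can take $x^1=(0,0)$.

Keep $x^0,p,p'$ fixed. Since $(\theta-\theta')\Lambda\subset Q$, formula (10) still gives a point when we change $\eta$, or change the solution $x^1$ within its class modulo $Q^2$.

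The pair belonging to $x$ is obtained from the pair belonging to $x^1$ as follows, up to the connected stabilizer. Conjugate by $[-p/2]$, and multiply the two entries by
$$e(v^0/2+p)\qquad\text{and}\qquad[\zeta],\quad\zeta=u^0/2+(1-a)p+p'.\tag{11}$$
Both factors centralize $L$, and neither depends on $\eta$ or $x^1$.

Write a dual point $y$ in the same form. Applying (3) and its dual gives
$$k(x,y)=\mathrm{const}\cdot k(x^1,y^1).\tag{12}$$
The constant does not change when $\eta$ changes, or when $x^1$ and $y^1$ vary modulo $Q^2$ and $\check Q^2$. This is because $\Lambda$ pairs integrally with $\check Q$, and $\check\Lambda$ with $Q$.

### 4.4. Integral $\kappa$

Put $q=t^{2m}$, with $m$ as in the table below.

**Lemma 3.** Fix $x^0,p,p'$. At every point listed in a row, $Sf$ equals the weighted sum of $f$ over that row. Each listed point has the stated weight.

| Row | $L$; $\theta$ on $\kappa$ | Lower $x^1$ | Weight | Upper $x^1$ | Weight |
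|---|---|---|---|---|---|
| 1c | $A_1^m$; $1$ | $(h,0)$ | $q+1$ | none | |
| 1s | $A_1^m$; $1$ | $(0,0),(2h,0)$ | $1$ | $(0,0),(0,\alpha^\vee)$ | $(q-1)/2$ |
| 1n | $A_1^m$; $1$ | none | | $(0,\pm\alpha^\vee/2)$ | $(q+1)/2$ |
| 2 | $A_1^{2m}$; $a^m$ | $(0,0)$ | $q+1$ | $(0,0)$ | $q^2-q$ |
| 3c | $A_2^m$; $1$ | $(h,0)$ | $q^3+1$ | none | |
| 3u | $A_2^m$; $1$ | $(0,0)$ | $q+1$ | $(0,0)$ | $q^3-q$ |
| 3s | $A_2^m$; $a^m$ | $(0,0)$ | $q+1$ | $(0,0),(0,\alpha^\vee)$ | $(q^3-q)/2$ |

*Proof.* The value of $Sf$ at $(\xi,g)$ is a trace on the cohomology of the flag variety of $L$. Stratify this variety by the orbits of the connected group $K=L^\xi$.

A $g$-stable orbit with connected stabilizer contributes the value of $f$, times the trace on its own cohomology. The other $g$-stable orbits are the open orbits $K/F$ in rows 1s, 1n and 3s, where $F=Q/2Q$. Such an orbit contributes the trace on $H_c^*(K)$, times the average of $f$ over $Fg$. There are two twisted classes in $F$, of equal size, represented by $u$ and $u+\alpha^\vee$.

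By (7) and (11), the points of each row lie in one fibre. By (T2), the weights can be computed with $m=1$.

- In rows 1c and 3c, $K=L$.
- In rows 1s and 1n, the orbits are $0$, $\infty$ and $\mathbb G_m$. In row 1s, $g$ fixes both points. In row 1n it exchanges them and inverts $\mathbb G_m$.
- In rows 2, 3u and 3s, $K$ is respectively $SL_2$, $GL_2$ and $SO_3$. The $g$-stable orbits are one closed $\mathbb P^1$ and the open orbit.

The total weight of a row is $1+t^{2N}$, and this determines the remaining entries. ∎

Equation (6) now reads $(S+\check S)\mathbf k=(1+r^2)\mathbf k$. The sum $\ell+\check\ell$ is the same at $\theta$ and $\theta'$. So by (12), on a product of two rows, we may take $\mathbf k$ to be $k(x^1,y^1)$ over $\theta$ and $-k(x^1,y^1)$ over $\theta'$. Up to exchanging the two sides, the possible pairs of rows are the following.

- **(1c,1c), (1n,1n).** Here $\mathbf k=0$.
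- **(1c,1s), (1c,1n), (3c,3s).** There is a single $x$, and $\mathbf k$ takes opposite values at the two upper $y$. So $S\mathbf k=(1+r^2)\mathbf k$ and $\check S\mathbf k=0$.
- **(1s,1n).** The values at the two lower $x$ are $1$ and $-1$, independently of $y$. So $S\mathbf k=0$ and $\check S\mathbf k=(1+r^2)\mathbf k$.
- **(1s,1s), (2,2), (3u,3s).** All values of $k(x^1,y^1)$ are $1$, so $\mathbf k=1_{\rm lower}(x)-1_{\rm lower}(y)$. The lower points have the same total weight in both rows, and the identity follows.

### 4.5. Exceptional $\kappa$

Here $\langle D,(1-w_\kappa)\zeta\rangle\subset\mathbb Z$, because $(1-w_\kappa)\zeta\in\sum\mathbb Z\beta_i^\vee$. So the factors (11) commute with $I$. By base change and (T2), we can compute $I$ for $G=SL_3$, with $C=0$, $D=\check h/2$ and $\sigma=(a,0,0)$, and then replace $t$ by $r=t^m$. By Lemma 2, the eigenvalues of $I$ are $r^4$ and $-r^2$.

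On the dual side, §4.3 applies with $\nu^1\in\check h/2+\check\Lambda$.

**(i) $\theta=1$ on $\kappa$.** Then $M_\theta=0$. In the $SL_3$ model, $M_{\theta'}$ is one-dimensional. By (9), $I$ acts on it by $-1$ at $t=1$. Hence $I=-r^2$ and $\mathsf T=-r^{-1}$.

Every dual point has normal form $y^1=(\check h/2,0)$. The corresponding $\check\xi$ acts on the root space of $\beta_i^\vee$ by $-e(\frac34\langle\check h,\beta_i^\vee\rangle)=1$. So the dual fibre is of type 1c, and $\check{\mathsf T}=r$. This proves (6).

**(ii) $\theta=a^m$ on $\kappa$.** The model is $SL(3,\mathbb R)$. Its module has a basis $f_0,f_+,f_-$. Here $f_0$ is lower, with $f_0(0,0)=1$, and the $f_\pm$ are upper, with
$$f_\pm(0,u)=e(\pm\tfrac14\langle\check h,u\rangle).$$
We claim that
$$If_0=r^2f_0+r(f_++f_-),\qquad I(f_+-f_-)=r^4(f_+-f_-).\tag{13}$$

Take $m=1$. The matrix entries of $I$ are weighted traces of involutions, so they have integer coefficients. Complex conjugation of coefficients commutes with $I$, fixes $f_0$, and exchanges $f_+$ with $f_-$. So the matrix of $I$ commutes with this exchange.

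It follows that $f_+-f_-$ is an eigenvector. Formula (9) at $(0,\alpha_1^\vee)$ shows that its eigenvalue is $1$ at $t=1$. The eigenvalue is therefore $r^4$.

The support of $f_0$ is the curve of flags tangent to a conic. Those opposite to a given flag on the curve form an affine line, which gives the term $r^2f_0$.

Those opposite to a general flag form a $\mathbb P^1$ minus four points, with monodromy $-1$ at each. The cohomology is the $H^1$ of an elliptic curve, which is pure of weight $1$. At the upper point $(0,0)$, the automorphism $a$ has two fixed points on this curve. By (7), they correspond to the lower points $(0,0)$ and $(2h,0)$, where $f_0=1$. So $If_0$ takes the value $2r$ there. This proves (13).

Now consider the dual fibre, and index $\kappa$ using $a^{-1}$. The normal forms are
$$y_\pm=(\pm\check h/2,\,0)\ \text{ over }\theta',\qquad y'=\Big(\tfrac12\sum_{i=1}^m(\alpha_i-\alpha_{i+m}),\ \alpha_1\Big)\ \text{ over }\theta .$$
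They are congruent modulo $\check Q^2$. Up to a common factor centralizing $\check L$, the corresponding elements $\check\xi$ are, in each $SL_3$,
$$\operatorname{diag}(\mp i,1,\pm i)\qquad\text{and}\qquad\begin{pmatrix}0&0&-i\\0&1&0\\-i&0&0\end{pmatrix}.$$

For all three points we may use $g=[\alpha_1/2]a^{-1}$, since $[\alpha_1/2]$ lies in the connected stabilizer at $y_\pm$. This $g$ permutes the corner subgroups $SL_2$ cyclically, and $g^m$ acts trivially on them. So the three elements are conjugate in the $g$-fixed $SL_2$, and they form a fibre of type 1s. The two upper points of this fibre have equal values by (1), because $\beta_1=(1+\theta)\alpha_1$. Thus on this fibre
$$\check Sf=f(y_+)+f(y_-)+(r^2-1)f(y').$$

From $\theta$ to $\theta'$, the length $\ell$ rises by $2m$ and $\check\ell$ falls by $m$. Put $F_\pm=r^{-2}f_\pm+r^{-1}f_0$. By (12), up to a constant,
$$\mathbf k=r^{-1}f_0\otimes1_{y'}-r^{-2}\sum_\pm f_\pm\otimes1_{y_\pm}=r^{-1}f_0\otimes1-\sum_\pm F_\pm\otimes1_{y_\pm}.$$
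By (13), $F_++F_-=(\mathsf T+r^{-1})f_0$. Together with (13) and Lemma 2, this gives $\mathsf TF_\pm=rF_\pm$. Therefore
$$r^{-1}\check S\,\mathbf k=r^{-1}(r-\mathsf T)f_0\otimes1=(r-\mathsf T)\mathbf k .$$
This is (6), and Theorem C is proved. ∎

## 5. The kernel is bar-invariant

**Proposition 4.** $\bar{\mathbf k}=\mathbf k$.

*Proof.* Write $\bar{\mathbf k}-\mathbf k=(1\otimes\phi)\mathbf k$ with $\phi\in\operatorname{End}\check M$. By Lemma 2 and Theorem C, $\phi$ commutes with every $\check{\mathsf T}_\kappa$.

**Step 1: nonsimple roots.** We show that $\phi$ commutes with $\check S_\kappa$ for every $a$-orbit $\kappa\subset\Delta_D$.

Let $\beta$ be the sum of the roots in $\kappa$. Choose an orbit $\kappa'$ of simple roots of $G$ whose coroots pair positively with $\beta$. If $\kappa'$ is generic, apply $w_{\kappa'}$. This lowers the height of $\beta$ and transports $\Delta_D$.

Otherwise the root system of $\kappa'$ contains an orbit in $\Delta_D$ that pairs positively with $\beta$. That orbit must be $\kappa$. By induction, $\check S_\kappa$ is conjugate, through generic operators, to an operator treated in §4. We use the row names of Lemma 3 for its fibres.

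**Step 2: a minimal counterexample.** Suppose that $\phi\ne0$ at some $D$. Choose a fixed $\delta=(\theta,v,\nu)$ with $\psi=\phi(\check f_\delta)\neq0$ and with $\check\ell(\theta)$ minimal. Then $\phi$ kills the submodule $\mathcal N$ generated by the functions of smaller $\check\ell$.

Let $J=\{\alpha\in\Delta_D:\theta\alpha>0\}$, and let $\kappa\subset J$ be an orbit. The function $\check f_\delta$ is upper for $\kappa$.

In the case of §4.1, every upper function lies in $\mathcal N$. In the cases of Lemma 3, an upper function $f$ lies in $\mathcal N$ if it vanishes on the fibres of type 1n and is constant on the upper points of each fibre. Indeed, a nonzero multiple of $f$ then equals $\check S_\kappa f_1$ plus a lower function, for a suitable lower function $f_1$.

This excludes §4.1 and rows 2 and 3u. Hence $\theta$ fixes $J$ pointwise.

Call $\kappa\subset J$ *even* or *odd* according to the parity of $\langle\alpha,v\rangle$ for $\alpha\in\kappa$. The values of $\check f_\delta$ at the two upper points of a fibre are equal in the even case and opposite in the odd case. So
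$$\check S_\kappa\psi=0\qquad\text{for odd }\kappa.\tag{14}$$

If $\kappa$ is even, row 3s is also excluded. Let $\varepsilon$ be $1$ on the fibres of type 1s and $-1$ on those of type 1n. Then $(1+\varepsilon)\check f_\delta\in\mathcal N$, while $\check S_\kappa$ acts on $(1-\varepsilon)\check f_\delta$ by $q+1$. Therefore
$$\psi\text{ is constant on the }\kappa\text{-fibres for even }\kappa.\tag{15}$$

Moreover $\phi(\varepsilon\check f_\delta)=-\psi$. Up to sign, $\varepsilon$ is the function $e(\frac12\langle\omega,\sum_{\alpha\in\kappa}\alpha^\vee\rangle)$. So $\varepsilon\check f_\delta$ is a multiple of the basis function of $(\theta,\,v+\sum_{\alpha\in\kappa}\alpha^\vee,\,\nu)$. Since (14) and (15) are mutually exclusive, this parameter has the same even orbits as $\delta$. Hence, for even $\kappa$,
$$\Big\langle\beta,\sum_{\alpha\in\kappa}\alpha^\vee\Big\rangle\in2\mathbb Z\qquad\text{for all }\beta\in J.\tag{16}$$

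**Step 3: the support of $\psi$.** Let $G_J\subset G$ and $\check G_J\subset\check G_D$ be generated by the maximal torus and the root groups belonging to $J$. Suppose that $\check f_\gamma$ occurs in $\psi$. We claim:

1. the elements of $\mathcal I$ attached to $\gamma$ and $\delta$ are $G_J$-conjugate, and those of $\check{\mathcal I}$ are $\check G_J$-conjugate;
2. $\gamma$ lies over $\tau\theta$, for some $\tau\in W_J$ with $\tau\ne1$.

By (5), there is a parameter $\epsilon$ with $\delta\le\epsilon$ on $\mathcal I$ and $\gamma\le\epsilon$ on $\check{\mathcal I}$, and one of these inequalities is strict. The claim is now a statement about untwisted parameters.

By Theorem C for the trivial twist, nonintegral simple reflections transport parameters compatibly on both sides, and they preserve both orders. Apply such reflections for as long as they raise $\ell(\theta)$. At the end, $\theta$ fixes every simple root that it keeps positive. Then $J$ is exactly the set of these simple roots, and $\theta$ makes every positive root outside $G_J$ negative. This also shows that $\alpha\in J$ is noncompact for $\xi(\theta,v)$ exactly when $\langle\alpha,v\rangle$ is even.

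The orbit of $\xi(\theta,v)$ under the parabolic subgroup of $J$ is now open. The corresponding parabolic orbits on the dual side are closed. On each of these orbits, the perverse sheaves are those for a real form of the Levi subgroup, at integral infinitesimal character.

We use Vogan's block theorem [V81, Theorem 9.2.11]: the composition factors of a standard module are joined to its parameter by a chain of simple cross actions and Cayley transforms. Each link is a nonzero matrix entry of an untwisted $\mathsf T_\alpha$ or $\check{\mathsf T}_\alpha$, with $\alpha\in J$. By (6), these two operators have the same links. So every link preserves both Levi conjugacy classes.

Apply this to $\delta\le\epsilon$ on the open orbit, and then to $\gamma\le\epsilon$ on the closed orbit. This gives the first assertion. Since $\ell+\check\ell$ is constant on the involutions in $W_J\theta$, we also get $\ell(\delta)\le\ell(\epsilon)\le\ell(\gamma)$, with one inequality strict. This gives the second.

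**Step 4: the contradiction.** Let $\Theta$ be the set of $\tau\in W_J^a$ such that $\psi$ is nonzero over $\tau\theta$. It is nonempty and does not contain $1$. Since $\psi$ is a joint eigenvector, §4.1 shows that $\Theta$ is stable under conjugation by $W_J^a$.

We show that the components of $\tau\in\Theta$ on any one $a$-orbit of simple factors of $G_J$ can be replaced by $1$. Doing this for every orbit gives $1\in\Theta$, a contradiction. We describe one factor; the others in its orbit are determined by $a$.

An even orbit consists of mutually orthogonal roots. So by (16), the noncompact simple roots in the factor are one of the following:

- none, so the real form is compact;
- the short simple root of $B_n$, with $n\ge1$, so the real form is $\mathfrak{so}(2n,1)$;
- the two end nodes of $D_n$, with $n\geq3$, exchanged by a power of $a$, so the real form is $\mathfrak{so}(2n-2,2)$.

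By Step 3, $\tau$ is the Cartan involution on a Cartan subalgebra of this real form. In the compact case $\tau=1$. Otherwise let $\kappa$ be the even orbit, and let $s_i$ denote the change of sign of the coordinate $e_i$.

In type $B_n$, any $\tau\neq1$ is conjugate to $s_n=w_\kappa$. In type $D_n$, any invariant $\tau\ne1$ is $W_J^a$-conjugate to one of
$$\tau_1=s_{e_{n-2}+e_{n-1}},\qquad\tau_2=s_{n-2}s_{n-1},\qquad\tau_3=s_{n-1}s_n=w_\kappa .$$

*From $\tau_1$ to $\tau_2$.* The root $e_{n-2}-e_{n-1}$ is odd for $\delta$. It is noncompact for every parameter of $\mathfrak{so}(2n-2,2)$ over $\tau_1$. So $\psi$ has equal values at the two upper points of each corresponding dual fibre. By (14), $\psi$ must be nonzero at a lower point, and such a point lies over $\tau_2$.

*From $\tau_2$ to $\tau_3$.* The involution $-\tau_2$ exchanges the two end nodes, so the $\kappa$-fibre is of type 2. By (15), $\psi$ is nonzero over $w_\kappa\tau_2=s_{n-2}s_n$, which is conjugate to $\tau_3$.

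*From $w_\kappa$ to $1$.* By Step 3, the dual real form of the factor is split. Its only imaginary roots for $-w_\kappa$ are those of $\pm\kappa$. This Cartan subalgebra is not maximally split, so these roots are noncompact. The $\kappa$-fibre is therefore of type 1s. By (15), $\psi$ is nonzero at its upper points, where $\tau=1$ on this factor. ∎

## 6. Proofs of Theorems A and B

### Theorem A for rational $D$

By (5), the difference
$$\mathbf k-\sum_\delta(-1)^{\ell_a(\theta)}\,\mathsf c_\delta\otimes\check{\mathsf c}_\delta$$
has coefficients in $t^{-1}\mathbb C[t^{-1}]$ in the basis $\mathsf c_\gamma\otimes\check{\mathsf c}_\epsilon$. It is bar-invariant by Proposition 4, so it is zero. Comparing the coefficients of $f_\gamma\otimes\check f_\delta$ gives the theorem.

### Theorem A for complex $D$

Choose a totally ordered $\mathbb Q$-linear complement $\mathbb V$ of $\mathbb Q$ in $\mathbb C$. Write $D=D_0+\lambda$, with $D_0$ rational and $\lambda\in Y\otimes\mathbb V$. Then $a\lambda=\lambda$, and $\theta\lambda=-\lambda$ for every parameter.

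For generic $\kappa$, the arguments of §§4.1–4.2 hold at $t=1$ for every $D$. The generic operators preserve standard objects and simple objects, so they transport the identity to be proved. Every $\kappa$ that pairs nontrivially with $\lambda$ is generic. We may therefore assume that $\lambda$ is dominant.

Let $G_\lambda$ be the standard Levi subgroup defined by $\lambda$, with longest Weyl element $w_\lambda$ and half-sums $\rho_\lambda,\rho_\lambda^\vee$. Every parameter lies over $W_\lambda\theta_0$, where $\theta_0=w_\lambda w_0\xi_0$. These orbits form an open union of parabolic orbits, and no other orbit carries a local system.

The $a$-fixed element
$$\xi_0'=e\big((\rho^\vee-\rho_\lambda^\vee)/2\big)\,n_{w_\lambda w_0}\,\xi_0$$
acts on $G_\lambda$ as the pinned involution $\theta_0$. Restriction to $G_\lambda\xi_0'$ therefore identifies our sheaves with those for $(G_\lambda,\theta_0,C,D)$, and it matches the elements $\xi(\theta,v)$.

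Put $\lambda'=\lambda-\rho+\rho_\lambda$. This weight is fixed by $a$, negated by $\theta_0$, and zero on the coroots of $G_\lambda$. The rank-one local system on $G_\lambda\theta_0$ with monodromy $e(\lambda'/2)$ restricts to $L_{\lambda'}$. Its trace function is $e(\frac12\langle\lambda',u\rangle)$, up to a constant. Tensoring with its inverse replaces $D$ by the rational coset $D-\lambda'$.

On the dual side, multiplication by $e(-\lambda/2)$ identifies $\check{\mathcal I}$ with the dual space for $(G_\lambda,D-\lambda')$. It sends $\nu$ to $\nu-\lambda'$. These identifications preserve (4) and change $\ell_a$ by a constant. The rational case for $G_\lambda$ now applies. ∎

### Theorem B

**An equivalence of local systems.** View a local system $V$ as an $X$-equivariant bundle on $\bigsqcup_\theta C^\theta$. Define a bundle $\check V$ on $\bigsqcup_\theta D^{-\theta}$ by
$$\check V_{\theta,\nu}=\operatorname{Hom}(L_\nu,V|_{C^\theta}).$$
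Let $\omega\in Y$ act by multiplying a section by the function $v\mapsto e(\frac12\langle\omega,v\rangle)$. This maps $\check V_{\theta,\nu}$ to $\check V_{\theta,\nu+(1-\theta)\omega}$. The functor $V\mapsto\check V$ sends $\mathcal L_\delta$ to $\check{\mathcal L}_\delta$ and commutes with $A$. So it is an $A$-equivariant equivalence of semisimple categories.

Let $a\in A$ and $\sigma=(a,0,0)$. Give a fixed $\mathcal L_\delta$ a $\sigma$-structure, also written $a$. For a section $s\in(\check{\mathcal L}_\delta)_{\theta,\nu}$ and points $x=(v,u)$ and $y=(\nu,\omega)$, we have
$$(\omega a^{-1}s)(v)=e(\tfrac12\langle\omega,v\rangle)\,a^{-1}s(av)=k(x,y)\,(ua)^{-1}s(v).$$
Thus the induced structure on $\check{\mathcal L}_\delta$ is exactly the one normalized by (4).

**The sign is a character.** Hultman [H2] proved that open intervals in the Bruhat order on twisted involutions are spheres. Let $\mathrm{or}_\theta$ be the reduced homology of the interval $(\xi_0,\theta)$. It is a line, in degree $\ell(\theta)-2$. Put $\mathrm{or}_{\xi_0}=\mathbb C$. These lines form an $A$-equivariant bundle on the set of involutions.

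The Bruhat order of $W^a$ is induced from that of $W$ [H1]. So if $a$ fixes $\theta\ne\xi_0$, the fixed subposet of the interval is a sphere of dimension $\ell_a(\theta)-2$. The Lefschetz formula gives
$$\operatorname{tr}(a,\mathrm{or}_\theta)=(-1)^{\ell(\theta)-\ell_a(\theta)}.\tag{17}$$
The bijection of Theorem B is
$$V^*=\check V\otimes\mathrm{or}.$$

**The multiplicities.** For each $a\in A$, define a pairing of trace functions at $t=1$. Let $(f_\gamma,\check f_\delta)_a$ be $(-1)^{\ell_a(\theta)}$ if $\gamma=\delta$ lies over $\theta$, and $0$ if $\gamma\neq\delta$. By Theorem A, the functions $\chi(IC_\gamma)$ and $\chi(\check{IC}_\delta)$ pair in the same way.

Average these pairings over $A$. This gives a pairing of the two $A$-equivariant Grothendieck groups. By (17) and the orthogonality of characters, irreducible $V_1$ and $V_2$ satisfy
$$(V_1,V_2^*)=\big(IC(V_1),IC(V_2^*)\big)=(-1)^{\ell(V_1)}\dim\operatorname{Hom}_A(V_2,V_1).$$
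In the Grothendieck groups we have
$$V_1=\sum_{V'}(-1)^{\ell(V_1)-\ell(V')}m(V',V_1)\,IC(V'),$$
$$V_2^*=\sum_{V'}(-1)^{\check\ell(V_2)-\check\ell(V')}\check m(V'^*,V_2^*)\,IC(V'^*).$$
Substituting these expansions into the pairing gives Theorem B. ∎
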